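\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\PG}{\mathscr{P}_G}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Var}{Var}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\title{A Remark on K\"ahler Ricci Flow and the $\alpha$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chen and Wang: on a Fano manifold with
$\alpha_G>\frac{n}{n+1}$, the K\"ahler Ricci flow from any $G$-invariant metric
in the canonical class converges exponentially fast to a K\"ahler Einstein
metric. A single maximum principle inequality yields both the $C^0$-estimate
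and the equivalence of the evolving metrics. The proof uses neither Perelman's
estimates, nor a Sobolev inequality along the flow, nor pluripotential theory.
\end{abstract}

\section{Introduction}

Tian \cite{Tian87} proved that a Fano manifold $M^n$ carries a K\"ahler
Einstein (KE) metric if $\alpha_G>\frac{n}{n+1}$ for some compact group $G$ of
automorphisms. The K\"ahler Ricci flow in the canonical class exists for all
time by Cao \cite{Cao85}, and one would like the flow to find this metric by
itself. The main theorem of Chen and Wang \cite[Theorem 4.1]{CW} says that it
does: under Tian's condition, the flow from any $G$-invariant metric converges
exponentially fast to a KE metric. Closely related results were obtained
independently by Rubinstein \cite{Ru}.

The central point is the $C^0$-estimate of the potential. In \cite{CW} and
\cite{Ru} it comes from Moser iteration in the evolving metric. This requires
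Perelman's estimates (cf.\ \cite{SeT}) and the uniform Sobolev inequality of Ye
and Q.~Zhang. Other arguments combine Perelman's estimates with Ko\l odziej's
$L^\infty$-estimate (cf.\ \cite{PSS}, \cite{TZ}). Without Perelman's estimates,
weak convergence was proved in \cite{BBEGZ} when the K-energy is proper. Very
recently Klemyatin \cite{Kl} proved smooth exponential convergence without them,
for suitably invariant flows on KE manifolds. He obtains the $C^0$-estimate from
an Alexandrov-Bakelman-Pucci argument and a Moser-Trudinger inequality. He then
passes through a gradient estimate, a diameter bound of Y.~Li and a bound for
the Ricci potential in order to reach the second order estimate.

In this note the second order estimate comes first, and those intermediate
steps disappear. Tian's condition bounds the energy of the potential
$\varphi_t$. A normalized potential of bounded energy lies above
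$\varepsilon\psi-C$, where $\psi$ is another normalized K\"ahler potential and
$\varepsilon$ is as small as we wish. One unit of time later, the maximum
principle gives
\[
   0<n+\Delta_\omega\varphi_{t+1}\le Ce^{-A\varepsilon\psi},
\]
with $A$ independent of $\varepsilon$. No information on $\dot\varphi$ is needed
for this. For small $\varepsilon$ the right side is bounded in $L^{2n}$, so
Green's formula for the \emph{fixed} metric $\omega$ bounds the oscillation of
$\varphi_{t+1}$. The same maximum principle, now with a constant barrier, bounds
the metric from both sides. Exponential convergence then follows from one
ordinary differential inequality.

Several ingredients have earlier sources. Guedj and Zeriahi
\cite[Section 6]{GZ} proposed, as a heuristic scheme, to deduce convergence on
Fano manifolds from the smoothing property of the flow. Their smoothing theorem
rests on theorems of Skoda and Ko\l odziej. Lemma~\ref{lem:energy} is Tian's
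argument (cf.\ \cite{Tb}). Lemma~\ref{lem:barrier} is a smooth version of the
envelope argument of Di Nezza, Guedj and Lu \cite{DGL}, with the envelope
replaced by Berman's approximation \cite{Be}. Test functions like the one in
Lemma~\ref{lem:trace} go back to Tsuji \cite{Ts} and Song and Tian \cite{ST}.
The closest estimate is that of Di Nezza and Lu \cite[Section 3]{DL}, who prove
it after a $C^0$-estimate by capacities and a lower bound for $\dot\varphi$.
Our observation is that such an estimate needs neither of these, and that it
implies the $C^0$-estimate. Finally, the identity (\ref{eq:adot}) is from
\cite{PSSW}, and the passage from a strict Poincar\'e inequality to exponential
decay follows an idea of \cite{CT} and \cite{Zh}.

Section 2 fixes notation and states the classical facts that we quote.
Section 3 contains the a priori estimates. In Section 4 we prove the theorem of
Chen and Wang (Theorem~\ref{thm:alpha}), and then show that the same estimates
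cover the case of a proper $F$-functional.

\section{Background in K\"ahler Geometry}

Let $M$ be a Fano manifold of complex dimension $n$ and let $G$ be a compact,
possibly trivial, subgroup of $\mathrm{Aut}(M)$. Fix a $G$-invariant K\"ahler
form $\omega$ in the canonical class $2\pi c_1(M)$. Write
$\omega_\phi=\omega+\ddb\phi$, and let $\PG$ be the set of smooth $G$-invariant
real functions $\phi$ with $\omega_\phi>0$. We use the probability measures
\[
   dV_\phi=\frac{\omega_\phi^n}{\int_M\omega^n},\qquad dV=dV_0 .
\]
If $g$ is the metric of $\omega_\phi$, then
$\Delta_\phi f=g^{i\bar j}f_{i\bar j}$, and
$\langle\nabla f,\nabla f'\rangle=\mathrm{Re}\,(g^{i\bar j}f_if'_{\bar j})$ for
real functions $f,f'$. We write $\Delta_\omega$ for $\Delta_0$.

The invariant $\alpha_G(M,\omega)$ is the supremum of the numbers $\alpha>0$
for which there is a constant $C_\alpha$ with
\begin{equation}\label{eq:alpha}
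   \int_M e^{-\alpha(\phi-\sup_M\phi)}\,dV\le C_\alpha
   \qquad\text{for all }\phi\in\PG .
\end{equation}
It is always positive \cite{Tian87}, and (\ref{eq:alpha}) holds for every
$\alpha\in(0,\alpha_G)$.

Define $h$ by $\Ric(\omega)-\omega=\ddb h$ and $\int_Me^h\,dV=1$. The K\"ahler
Ricci flow $\partial_t\omega_\varphi=\omega_\varphi-\Ric(\omega_\varphi)$
starting from $\omega$ is given by the solution $\varphi=\varphi_t$ of
\begin{equation}\label{eq:flow}
   \dot\varphi=\log\frac{\omega_\varphi^n}{\omega^n}+\varphi-h
\end{equation}
with $\varphi_0=0$. It exists for all $t\ge0$ by \cite{Cao85}, and it is
$G$-invariant by uniqueness. Adding a constant multiple of $e^t$ to a solution
of (\ref{eq:flow}) gives another solution.

We need the functionals
\begin{align*}
   I(\phi)&=\int_M\phi\,(dV-dV_\phi), &
   J(\phi)&=\int_0^1 I(s\phi)\,\frac{ds}{s},\\
   E(\phi)&=\int_M(\sup_M\phi-\phi)\,dV_\phi, &
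   \nu(\phi)&=\int_M\Big(\log\frac{\omega_\phi^n}{\omega^n}-h\Big)dV_\phi
              -(I-J)(\phi).
\end{align*}
None of them changes when a constant is added to $\phi$. Up to an additive
constant, $\nu$ is the K-energy. Clearly $I\le E$. Integration by parts gives
the standard relations $I-J\le\frac{n}{n+1}I$ and
$\frac{d}{dt}(I-J)(\varphi)=-\int_M\varphi\,\Delta_\varphi\dot\varphi\,dV_\varphi$
(cf.\ \cite{Tb}). Hence, along the flow,
\begin{equation}\label{eq:nu}
   \frac{d}{dt}\nu(\varphi)
   =\int_M\Big(\log\frac{\omega_\varphi^n}{\omega^n}-h+\varphi\Big)
     \Delta_\varphi\dot\varphi\,dV_\varphi
   =-\int_M|\nabla\dot\varphi|^2\,dV_\varphi\le0 .
\end{equation}

To each $\phi\in\PG$ we also attach a probability measure $\mu_\phi$ and a
$G$-invariant function $u_\phi$, both depending only on $\omega_\phi$, by
\[
   d\mu_\phi=\frac{e^{h-\phi}\,dV}{\int_Me^{h-\phi}\,dV}=e^{-u_\phi}\,dV_\phi .
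\]
Identifying a volume form with its density in holomorphic coordinates, we have
\begin{equation}\label{eq:mu}
   -\ddb\log\mu_\phi=\omega_\phi,\qquad
   \ddb u_\phi=\omega_\phi-\Ric(\omega_\phi).
\end{equation}

Apart from linear elliptic theory, we quote four classical facts. The first is
the solvability of the equation from the case $c_1<0$ of the Calabi conjecture,
whose $C^0$-estimate is immediate from the maximum principle.

\begin{proposition}[\cite{Au}, \cite{Yau78}]\label{prop:AY}
For every smooth real function $f$ on $M$ there is a unique smooth function
$\rho$ with $\omega_\rho>0$ and $\omega_\rho^n=e^{\rho+f}\omega^n$.
\end{proposition}

\begin{proposition}[\cite{Au}, \cite{Yau78}, \cite{Lu}]\label{prop:traces}
Let $\varphi$ solve (\ref{eq:flow}). Put $\Box=\partial_t-\Delta_\varphi$,
$T=\tr_\omega\omega_\varphi$ and $S=\tr_{\omega_\varphi}\omega$. There is
$B\ge0$, depending only on the curvature of $\omega$, such that
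\[
   \Box\log T\le BS+1,\qquad \Box\log S\le BS-1 .
\]
\end{proposition}

These are the pointwise Aubin-Yau and Chern-Lu inequalities
\[
  \Delta_\varphi\log T\ge-\frac{\tr_\omega\Ric(\omega_\varphi)}{T}-BS,\qquad
  \Delta_\varphi\log S\ge
  \frac{\langle\Ric(\omega_\varphi),\omega\rangle_{\omega_\varphi}}{S}-BS,
\]
combined with $\dot T=T-\tr_\omega\Ric(\omega_\varphi)$ and
$\dot S=-S+\langle\Ric(\omega_\varphi),\omega\rangle_{\omega_\varphi}$.

\begin{proposition}[Higher order estimates]\label{prop:higher}
If $C^{-1}\omega\le\omega_{\varphi_t}\le C\omega$ for all $t\ge0$, then for each
$k$ the forms $\omega_{\varphi_t}$ are bounded in $C^k(M,\omega)$, uniformly
in $t$.
\end{proposition}

This is the parabolic Calabi estimate with its usual consequences. One may apply
\cite[Corollary 1.2]{ShW} to the unnormalized flows
$(1-\tau)\,\omega_{\varphi_{s-\log(1-\tau)}}$, $0\le\tau\le\frac12$, for each
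$s\ge0$. The last fact comes from the Bochner formula.

\begin{proposition}[{\cite[Section 2.4]{Fu}}]\label{prop:poincare}
Let $\phi\in\PG$, and let $f$ be a smooth complex function with
$\int_Mf\,d\mu_\phi=0$. Then, in the metric $g$ of $\omega_\phi$,
\[
   \int_M|\bar\partial f|^2\,d\mu_\phi\ge\int_M|f|^2\,d\mu_\phi .
\]
Equality holds if and only if
$\nabla^{1,0}f=g^{i\bar j}f_{\bar j}\,\partial_i$ is a holomorphic vector field.
\end{proposition}

\section{Estimates along the Flow}

The letter $C$ denotes constants that are independent of time and may change
from line to line.

\begin{lemma}\label{lem:energy}
If $\alpha_G(M,\omega)>\frac{n}{n+1}$, then $E(\varphi_t)\le C$ along the flow.
\end{lemma}

\begin{proof}
Choose $\alpha>\frac{n}{n+1}$ satisfying (\ref{eq:alpha}). Jensen's inequality
for the measure $dV_\varphi$ gives
\[
   \alpha E(\varphi)-\int_M\log\frac{\omega_\varphi^n}{\omega^n}\,dV_\varphi
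   \le\log\int_Me^{\alpha(\sup_M\varphi-\varphi)}\,dV\le\log C_\alpha .
\]
Since $I-J\le\frac{n}{n+1}E$, it follows from this and (\ref{eq:nu}) that
\[
   \Big(\alpha-\frac{n}{n+1}\Big)E(\varphi)\le\nu(\varphi)+C\le\nu(0)+C.
   \qedhere
\]
\end{proof}

An energy bound provides a barrier whose complex Hessian is almost nonnegative.

\begin{lemma}\label{lem:barrier}
Let $\phi\in\PG$ with $\sup_M\phi=0$, and let $0<\varepsilon<1$. Then there is
$\psi\in\PG$ with $\sup_M\psi=0$ such that
\[
   \phi\ge\varepsilon\psi-\varepsilon^{-n}E(\phi)-n .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:AY} we can solve
\[
   \omega_\rho^n=e^{q}\,\omega_\phi^n,\qquad q=\rho-\phi/\varepsilon ,
\]
and $\rho$ is $G$-invariant by uniqueness. At a maximum point of $q$ we have
$\varepsilon\omega_\rho\le\varepsilon\omega+\ddb\phi\le\omega_\phi$. Therefore
$e^q\le\varepsilon^{-n}$ on all of $M$. Since $\int_Me^q\,dV_\phi=1$ and
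$qe^q\ge e^q-1$, we obtain
\[
   0\le\int_Mqe^q\,dV_\phi
    \le\sup_M\rho+\frac1\varepsilon\int_M(-\phi)e^q\,dV_\phi
    \le\sup_M\rho+\varepsilon^{-n-1}E(\phi).
\]
Put $\psi=\rho-\sup_M\rho$. Then
\[
   \phi=\varepsilon\psi+\varepsilon\sup_M\rho-\varepsilon q
   \ge\varepsilon\psi-\varepsilon^{-n}E(\phi)+n\varepsilon\log\varepsilon ,
\]
and $\varepsilon\log\varepsilon\ge-1$.
\end{proof}

The next lemma is the main estimate. A barrier at one time controls the metric
one unit of time later.

\begin{lemma}\label{lem:trace}
There are constants $A,C>0$, depending only on $(M,\omega)$, with the following
property. Let $\varphi$ be any smooth solution of (\ref{eq:flow}) on
$M\times[0,1]$, and let $\chi$ be a smooth function on $M$ such that
\[
   \chi\le\varphi_0\le0,\qquad \ddb\chi\ge-\tfrac16\,\omega .
\]
Then
\[
   \tr_\omega\omega_{\varphi_1}\le Ce^{-A\chi},\qquad
   \tr_{\omega_{\varphi_1}}\omega\le Ce^{-A\chi}.
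\]
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega_\varphi$ with
respect to $\omega$, so that $T=\sum\lambda_i$ and $S=\sum\lambda_i^{-1}$. Put
\[
   w=e^{-t}\varphi-\chi,\qquad P=S+\log(1+T).
\]
Since $\log(1+x)\le1+\frac x4$ for $x\ge0$, we have
\[
   \log\frac{\omega_\varphi^n}{\omega^n}
   =\sum_i\log(1+\lambda_i)-\sum_i\log(1+\lambda_i^{-1})
   \ge\log(1+T)-\frac S4-n .
\]
Also $\Delta_\varphi\varphi=n-S$, $\Delta_\varphi\chi\ge-\frac S6$ and
$\frac13\le e^{-t}\le1$. So (\ref{eq:flow}) gives
\begin{align*}
   \Box w&=e^{-t}\Big(\log\frac{\omega_\varphi^n}{\omega^n}-h-n+S\Big)
           +\Delta_\varphi\chi\\
   &\ge\frac13\Big(\log(1+T)+\frac34S\Big)-\frac S6-C
    \ \ge\ \frac{P}{12}-C .
\end{align*}
Let $U$ be either $T$ or $S$. In both cases $\log U\le P$, and
Proposition~\ref{prop:traces} yields
\[
   \Box(t\log U)\le\log U+BS+1\le(B+1)P+1 .
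\]
With $A=12(B+1)$ we conclude that
\[
   \Box\,(t\log U-Aw)\le C\qquad\text{on }M\times[0,1].
\]
At $t=0$ the function $t\log U-Aw$ equals $A(\chi-\varphi_0)\le0$. By the
maximum principle, at $t=1$ we have
\[
   \log U\le Ae^{-1}\varphi_1-A\chi+C .
\]
Finally, at a spatial maximum of $\varphi_t$ we have $\omega_\varphi\le\omega$,
hence $\partial_t(e^{-t}\varphi)\le\|h\|_{C^0}$ there. As $\varphi_0\le0$, this
gives $e^{-1}\varphi_1\le\|h\|_{C^0}$.
\end{proof}

\begin{theorem}\label{thm:bounds}
Suppose that $E(\varphi_t)\le C$ along the flow. Then
\[
   \Osc_M\varphi_t\le C,\qquad C^{-1}\omega\le\omega_{\varphi_t}\le C\omega
   \qquad\text{for all }t\ge0 .
\]
Moreover, the closure $\K$ of $\{\varphi_t-\sup_M\varphi_t: t\ge0\}$ in
$C^\infty(M)$ is a compact subset of $\PG$.
\end{theorem}

\begin{proof}
Fix any $\alpha>0$ satisfying (\ref{eq:alpha}), and let
$\varepsilon=\min\{\frac16,\frac{\alpha}{2nA}\}$. For each $s\ge0$, the function
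\[
   \tilde\varphi_t=\varphi_{s+t}-e^t\sup_M\varphi_s,\qquad 0\le t\le1,
\]
solves (\ref{eq:flow}), and $\sup_M\tilde\varphi_0=0$. Lemma~\ref{lem:barrier}
gives $\psi\in\PG$ with $\sup_M\psi=0$ and
$\tilde\varphi_0\ge\varepsilon\psi-C$, where $C$ does not depend on $s$. Apply
Lemma~\ref{lem:trace} to $\tilde\varphi$ with $\chi=\varepsilon\psi-C$. We get
\[
   0<n+\Delta_\omega\varphi_{s+1}\le Ce^{-A\varepsilon\psi}
    \le Ce^{-\frac{\alpha}{2n}\psi}.
\]
By (\ref{eq:alpha}), $\|\Delta_\omega\varphi_{s+1}\|_{L^{2n}(dV)}\le C$. The
Green function $\Gamma(x,y)$ of $\omega$ is $O(d(x,y)^{2-2n})$, or logarithmic
if $n=1$. So $\Gamma(x,\cdot)$ is bounded in $L^{2n/(2n-1)}$ uniformly in $x$,
and H\"older's inequality gives
\[
   \Big|\varphi_{s+1}(x)-\int_M\varphi_{s+1}\,dV\Big|
   =\Big|\int_M\Gamma(x,\cdot)\,\Delta_\omega\varphi_{s+1}\,dV\Big|\le C .
\]
Thus $\Osc_M\varphi_t\le C$ for $t\ge1$.

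Now take $s\ge1$ and apply Lemma~\ref{lem:trace} to $\tilde\varphi$ again, this
time with the constant $\chi=-\Osc_M\varphi_s$. It gives
$C^{-1}\omega\le\omega_{\varphi_t}\le C\omega$ for $t\ge2$. On $[0,2]$ both
bounds hold by smoothness. The last assertion follows from
Proposition~\ref{prop:higher}, the Schauder estimates for $\Delta_\omega$ and
the Arzel\`a-Ascoli theorem.
\end{proof}

\section{Application to Convergence}

The manifold may carry holomorphic vector fields, so equality can occur in
Proposition~\ref{prop:poincare}. The $\alpha$-invariant rules this out for
invariant real functions. (On toric manifolds, the threshold $\frac12$ below
already appears in Song's computation of $\alpha_G$ \cite{So}.) For real $f$ we
write $\Var_\phi(f)=\min_{c\in\mathbb R}\int_M(f-c)^2\,d\mu_\phi$.

\begin{lemma}\label{lem:gap}
Suppose $\alpha_G(M,\omega)>\frac12$, and let $\K\subset\PG$ be compact in the
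$C^\infty$ topology. Then there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
   \int_M|\nabla f|_{\omega_\phi}^2\,d\mu_\phi\ge(1+\delta)\Var_\phi(f)
\end{equation}
for all $\phi\in\K$ and all smooth $G$-invariant real functions $f$.
\end{lemma}

\begin{proof}
We may assume that nonconstant invariant functions exist. Let $\lambda(\phi)$ be
the infimum of $\int_M|\nabla f|^2_{\omega_\phi}d\mu_\phi/\Var_\phi(f)$ over
them. A $C^2$-small change of $\phi$ multiplies the numerator and the
denominator by factors close to $1$, uniformly in $f$. So $\lambda$ is
continuous, and it suffices to prove $\lambda(\phi)>1$ for each fixed $\phi$.

Write $\mu=\mu_\phi$. The operator
$L=\Delta_\phi-\langle\nabla u_\phi,\nabla\,\cdot\,\rangle$ is self-adjoint on
$L^2(\mu)$ and commutes with $G$, and $\lambda(\phi)$ is the first positive
eigenvalue of $-L$ on invariant functions. By Proposition~\ref{prop:poincare},
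$\lambda(\phi)\ge1$. Suppose that equality holds. Then there is an invariant
real function $v\ne0$ with $Lv=-v$, and $\nabla^{1,0}v$ is holomorphic. After
changing the sign of $v$ if necessary, we have $m:=\max_Mv=\max_M|v|>0$.

The flow $\sigma_s$ of $X=\mathrm{Re}\,\nabla^{1,0}v$ consists of
biholomorphisms commuting with $G$. The Lie derivative of $\mu$ along $X$ is
$(Lv)\mu=-v\mu$. Therefore
\[
   \sigma_s^*\mu=e^{-\theta_s}\mu,\qquad\text{where}\quad
   \theta_s=\int_0^sv\circ\sigma_r\,dr .
\]
By (\ref{eq:mu}), $\omega_{\phi+\theta_s}=\sigma_s^*\omega_\phi>0$, so
$\phi+\theta_s\in\PG$. For $s>0$ we have $|\theta_s|\le ms$. A maximum point of
$v$ is fixed by the flow, so $\sup_M\theta_s=ms$. Choose $\alpha\in(\frac12,1)$
satisfying (\ref{eq:alpha}). Then, with $C$ independent of $s$,
\[
   1=\int_Me^{-\theta_s}\,d\mu
    \le e^{(1-\alpha)ms}\int_Me^{-\alpha\theta_s}\,d\mu
    \le Ce^{(1-2\alpha)ms}.
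\]
This is false for large $s$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{CW}}]\label{thm:alpha}
Let $M^n$ be a Fano manifold, $G$ a compact subgroup of $\mathrm{Aut}(M)$ and
$\omega\in2\pi c_1(M)$ a $G$-invariant K\"ahler form. If
$\alpha_G(M,\omega)>\frac{n}{n+1}$, then the K\"ahler Ricci flow starting from
$\omega$ converges exponentially fast to a KE metric $\omega_\infty$. More
precisely, there are constants $\gamma>0$ and $C_k$ such that
\[
   \|\omega_{\varphi_t}-\omega_\infty\|_{C^k(M,\omega)}\le C_ke^{-\gamma t}
   \qquad\text{for all }k\ge0,\ t\ge0 .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:energy}, Theorem~\ref{thm:bounds} applies. Since
$\frac{n}{n+1}\ge\frac12$, Lemma~\ref{lem:gap} applies to the resulting compact
set $\K$. Write $u=u_{\varphi_t}$, $\mu=\mu_{\varphi_t}$ and
\[
   a=\int_Mu\,d\mu,\qquad Y=\int_M(u-a)^2\,d\mu=\Var_{\varphi_t}(u).
\]
By compactness of $\K$, the function $u$ is bounded in every $C^k$ and $\mu$ is
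comparable to $dV$, uniformly in $t$.

By (\ref{eq:flow}), $u-\dot\varphi$ depends only on $t$. Hence
$\partial_t\,dV_\varphi=\Delta_\varphi u\,dV_\varphi$, and
$\partial_t\mu=-(u-a)\mu$ because $\mu$ has mass one. It follows that
$\dot u=\Delta_\varphi u+u-a$. Integrating by parts and using (\ref{eq:gap}), we
get
\begin{equation}\label{eq:adot}
   \dot a=\int_M(\Delta_\varphi u)\,e^{-u}\,dV_\varphi-\int_Mu(u-a)\,d\mu
         =\int_M|\nabla u|^2\,d\mu-Y\ \ge\ \delta Y .
\end{equation}
On the other hand $\int_Me^u\,d\mu=1$, so
\[
   e^{-a}-1=\int_M\big(e^{u-a}-1-(u-a)\big)\,d\mu .
\]
On a bounded interval, $e^x-1-x$ is comparable to $x^2$. Since $u$ and $a$ are
bounded, we find $C^{-1}Y\le-a\le CY$. Thus (\ref{eq:adot}) gives
$\frac{d}{dt}(-a)\le-4\gamma(-a)$ for some $\gamma>0$, and hence
$Y\le Ce^{-4\gamma t}$.

For the Sobolev norms of the fixed metric $\omega$ we now have
\[
   \|u-a\|_{H^k}^2\le C_k\|u-a\|_{L^2}\|u-a\|_{H^{2k}}\le C_ke^{-2\gamma t}.
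\]
So $\|u-a\|_{C^k}\le C_ke^{-\gamma t}$ for every $k$. Since
\[
   \partial_t\omega_\varphi=\omega_\varphi-\Ric(\omega_\varphi)=\ddb(u-a),
\]
the forms $\omega_{\varphi_t}$ converge at the stated rate to a smooth form
$\omega_\infty\ge C^{-1}\omega$, and $\Ric(\omega_\infty)=\omega_\infty$.
\end{proof}

\begin{remark}
The potentials converge as well, once the initial constant is chosen suitably.
Indeed, $\phi_t=\int_0^t(u-a)\,d\tau$ is a potential of $\omega_{\varphi_t}$ and
converges exponentially fast. It solves (\ref{eq:flow}) with an extra term
$b(t)$ on the right side, and $b(t)$ converges exponentially fast. Then
$\phi_t+\int_t^\infty e^{t-\tau}b(\tau)\,d\tau$ is an exponentially convergent
solution of (\ref{eq:flow}) with constant initial value.
\end{remark}

The next statement is not needed for Theorem~\ref{thm:alpha}. It shows that
Section 3 also gives the other convergence criterion of \cite{CW} (Theorem 4.2
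there, credited to Tian and Zhu). Recall that
$F(\phi)=J(\phi)-\int_M\phi\,dV-\log\int_Me^{h-\phi}\,dV$, and that when $F$ is
proper an upper bound for $F$ implies one for $I$. In place of
Lemma~\ref{lem:gap} we use the Futaki invariant, as in \cite[Section 3]{Zh}.

\begin{theorem}\label{thm:proper}
Let $M$ be any Fano manifold and $\omega\in2\pi c_1(M)$ any K\"ahler form. If
$I(\varphi_t)$ is bounded along the flow, then the conclusion of
Theorem~\ref{thm:alpha} holds. In particular, it holds if $F$ is proper.
\end{theorem}

\begin{proof}
Take $G$ trivial and keep the notation above. The second assertion follows from
the first, because $\frac{d}{dt}F(\varphi)=-\int_Mu(e^u-1)\,d\mu\le0$.

Green's formula and $\Delta_\omega\varphi>-n$ give
$E-I=\sup_M\varphi-\int_M\varphi\,dV\le C$. So Theorem~\ref{thm:bounds} applies,
and we only have to recover the inequality in (\ref{eq:adot}). Since $\nu$ is
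bounded on $\K$, (\ref{eq:nu}) shows that $\nabla u_\phi=0$ for some
$\phi\in\K$. Then $\omega_\phi$ is KE. The Futaki invariant
$Z\mapsto\int_MZ(u)\,dV_\varphi$, defined on holomorphic vector fields, does not
depend on the metric \cite{Fu}. Hence it vanishes.

Let $\Lambda$ be the eigenspace of
$\bar\partial^*_\mu\bar\partial=-\Delta_\varphi+g^{i\bar j}u_i\partial_{\bar j}$
for the eigenvalue $1$. By Proposition~\ref{prop:poincare} and $H^{0,1}(M)=0$,
the map $\nabla^{1,0}$ identifies $\Lambda$ with the space of holomorphic vector
fields. So $\dim\Lambda$ is independent of the metric. By the min-max principle
the next eigenvalue is continuous on $\K$, hence at least $1+\delta'$ for some
$\delta'>0$. For $v\in\Lambda$ we have $\int_Mv\,d\mu=0$ and
\[
   \int_Mve^u\,d\mu=\int_Mv\,dV_\varphi
   =\int_M(\nabla^{1,0}v)(u)\,dV_\varphi=0 .
\]
Thus $e^u-e^a$ is orthogonal to $\Lambda$ in $L^2(\mu)$. Let $f$ be the
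component of $u-a$ orthogonal to $\Lambda$. Since $u$ is bounded,
\[
   Y\le C\int_M(u-a)(e^u-e^a)\,d\mu=C\int_Mf\,(e^u-e^a)\,d\mu
    \le C\|f\|_{L^2(\mu)}\,Y^{1/2}.
\]
Therefore
$\int_M|\nabla u|^2\,d\mu-Y\ge\delta'\|f\|^2_{L^2(\mu)}\ge\delta Y$ for some
$\delta>0$, as required.
\end{proof}

\end{document}
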